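\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\X}{\mathbf X}
\newcommand{\hX}{\hat{\mathbf X}}
\newcommand{\g}{\mathbf g}
\newcommand{\TT}{\mathsf T}

\title{Recovering the Driver of a Rough Differential Equation\\ from a Single Trajectory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Morrish, Papamarkou, Papavasiliou and Zhao approximate the driver of a discretely observed rough differential equation by a piecewise linear path whose response passes through the observations. For drivers that are limits of their interpolations, they show that this path approaches, in $p$-variation, the set of all drivers compatible with the trajectory. They assume that the path exists and that the It\^o--Lyons map has a weakly continuous inverse. For $p<3$ we remove both assumptions and prove convergence to the true driver, with a two-sided error bound. This range is sharp: we construct one example in which their conclusion fails for every $p\geq3$.

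For arbitrary $p$, we bound the error by finitely many sums that depend on the driver alone. For fractional Brownian motion with Hurst parameter $\frac14<H\le\frac12$, in any dimension, this gives almost sure convergence with the optimal exponent. The error at the observation times, multiplied by $\delta^{1/2-2H}$, converges stably to a mixed Gaussian process determined by the Lie brackets of the vector fields.
\end{abstract}

\section{Introduction}

Let $Y=I(\X)$ solve the rough differential equation
\begin{equation}\label{eq:main}
dY_t=f(Y_t)\cdot d\X_t,\qquad Y_0=y_0,\quad 0\le t\le T,
\end{equation}
where $\X\in G\Omega_p(\R^d)$ is a geometric $p$-rough path and $f:\R^d\to L(\R^d,\R^d)$ is ${\rm Lip}(\gamma)$ with $\gamma>p\ge1$. We know $f$, observe one trajectory $y$ of $Y$ on a partition $\D$, and wish to recover $\X$. A natural estimate is the path $\hat X^\D$, linear between observation times, whose response agrees with $y$ on $\D$. Papavasiliou and Taylor \cite{PT} use it to construct approximate likelihoods. A different inverse problem, with observations from several initial conditions, is treated by Bailleul and Diehl \cite{BD}.

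The closest earlier work is that of Morrish, Papamarkou, Papavasiliou and Zhao \cite{MPPZ}. Suppose that $f$ is non-degenerate and that $\X$ is the limit of its dyadic piecewise linear interpolations. Their Theorem 3.8 states that the $p$-variation distance from $\hX^\D$ to the set $\mathcal I^{-1}(y)$ of all drivers with response $y$ tends to zero, provided that $\hat X^\D$ exists and that $I$ has a \emph{weakly continuous inverse}. The verification of the last hypothesis is left open \cite[Remark 3.9]{MPPZ}. The theorem gives no rate and does not single out $\X$, although $\mathcal I^{-1}(y)$ is in general infinite for $p>2$. Convergence to the true driver is obtained in \cite{ABP} for a scalar fractional Brownian motion, which has no L\'evy area.

In section \ref{sec:general}, we construct $\hat X^\D$ and bound its distance to $\X$ for every $p\geq1$ (Theorem \ref{thm:general}). Nothing is assumed about the inverse of $I$. The bound involves finitely many sums, independent of $f$, which record what $\X$ does between observation times. We estimate weighted sums by discrete sewing, as in Davie \cite{Davie} and Liu and Tindel \cite{LT19,LT20}, with weights that are controlled paths in the sense of Gubinelli \cite{Gub}. Related results on Riemann sums for rough integrals are in \cite{DKP,LST}.

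In section \ref{sec:pl}, we assume only that the interpolations of $X$ converge, which is the model assumption of \cite{MPPZ}. For $p<3$ this is necessary and sufficient for $\hX^\D\to\X$, along any sequence of partitions with vanishing mesh (Theorem \ref{thm:below3}). For $p\ge3$ it is not sufficient, and even the distance to $\mathcal I^{-1}(y)$ can be unbounded (Theorem \ref{thm:counter}). Thus the hypothesis on the inverse of $I$ can be dropped exactly when $p<3$.

In section \ref{sec:fbm}, we apply the general bound to fractional Brownian motion with $\frac14<H\le\frac12$. This includes $H\le\frac13$, where $p>3$ is unavoidable. The reconstruction is asymptotically as accurate as the interpolation of the unobserved noise (Theorem \ref{thm:rate}), and its error satisfies a central limit theorem (Theorem \ref{thm:clt}).

\subsection{Notation}
\begin{itemize}
\item We set $N=\lfloor p\rfloor$ and $\theta=(N+1)/p>1$. Bold letters denote signatures truncated at level $N$, and juxtaposition is the truncated tensor product. We write $\g^{(n)}$ for level $n$ of $\g$ and $\g^w$ for the coordinate of a word $w$. Drivers start at $0$.
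\item Polynomials in $\g$ are graded by giving $\g^w$ the degree $|w|$. By the shuffle identity, a polynomial of degree at most $N$ is a unique linear combination of the $\g^w$.
\item For a two-parameter function, $\|\Xi\|_q=\sup(\sum_i|\Xi_{u_i,u_{i+1}}|^q)^{1/q}$, the supremum being over partitions of $[0,T]$. A second subscript restricts the partition points to a given set. As in \cite{MPPZ}, the distance between rough paths is
\[
\rho_p(\X,\tilde\X)=\max_{1\le n\le N}\|\X^{(n)}-\tilde\X^{(n)}\|_{p/n}.
\]
We use the control $\omega(s,t)=\sum_{n=1}^N\|\X^{(n)}\|_{p/n,[s,t]}^{p/n}$.
\item The \emph{cells} of $\D=\{t_k\}$ are the intervals $[t_k,t_{k+1}]$, and a \emph{grid interval} has both endpoints in $\D$. The values of $X,\X,\omega$ over cell $k$ are $X_k,\X_k,\omega_k$. The piecewise linear interpolation of $X$ is $X^\D$.
\item The columns of $f$ are vector fields $V_i$. We put $V_w=V_{i_1}\cdots V_{i_n}$ for $w=i_1\cdots i_n$, and $[V_i,V_j]=DV_j\,V_i-DV_i\,V_j$.
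\item Constants $C$, and those implicit in $O(\cdot)$, may depend on $p,f,\X,y_0,T$, but never on $\D$.
\end{itemize}

\section{General framework}\label{sec:general}

Throughout, $y=I(\X)$ and the matrix $f(y_t)$ is invertible for every $t\in[0,T]$. Let $F(x,z)$ be the value at time $1$ of the solution to $\dot u=f(u)z$, $u_0=x$.

\begin{definition}[Inverse problems, after \cite{MPPZ}]
The solutions to the \emph{continuous inverse problem} are the elements of $\mathcal I^{-1}(y)=\{\tilde\X\in G\Omega_p(\R^d):I(\tilde\X)=y\}$. A path that is linear on the cells of $\D$, with increments $z_k$, solves the \emph{discrete inverse problem} if
\begin{equation}\label{eq:calib}
F(y_{t_k},z_k)=y_{t_{k+1}}\quad\text{for all }k.
\end{equation}
If each $z_k$ is the unique solution of least norm, we call the path the \emph{principal solution} and denote it by $\hat X^\D$.
\end{definition}

\begin{remark}
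Some choice of solution is necessary. Identify $\R^2$ with $\mathbb C$, let $f(x)z=xz$ near the unit circle, and let $y\equiv1$. Every element of $\mathcal I^{-1}(y)$ has zero increments, whereas $z_k=2\pi i$ solves \eqref{eq:calib}.
\end{remark}

\begin{remark}
We do not proceed by verifying the hypothesis of \cite[Definition 2.5]{MPPZ}. It asks for a constant $C$, independent of $\X$, such that $\inf_{I(\tilde\X)=Y}\rho_p(\X,\tilde\X)\le C\|I(\X)-Y\|_p$ whenever the right side is small. In this uniform form it fails for $p\geq 2$ even when $d=T=1$ and $f\equiv1$. Indeed, the paths $Mt$ and $(M+\varepsilon)t$ are at distance $\varepsilon$, while their second levels differ by at least $M\varepsilon$.
\end{remark}

The following quantities take the place of that hypothesis.

\begin{definition}[Defect sums]
The \emph{defect} of cell $k$ is $R_k=\X_k-\exp(X_k)$. Let $\mathbf a=((a_1,v_1),\dots,(a_m,v_m))$, $m\geq1$, be a sequence of pairs of words with $|v_i|\ge2$ and $|a_i|+|v_i|\le N$; the $a_i$ may be empty. Its degree is $|\mathbf a|=\sum_i(|a_i|+|v_i|)$. On grid intervals, put
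\[
\Sigma^{\mathbf a}_{s,t}=\sum_{s\le t_{k_1}<\dots<t_{k_m}<t}\ \prod_{i=1}^m\X^{a_i}_{s,t_{k_i}}R^{v_i}_{k_i}.
\]
We define
\[
\epsilon(\D)=\max_{|\mathbf a|\le N}\|\Sigma^{\mathbf a}\|_{p/|\mathbf a|,\D},\qquad
\tau(\D)=\sum_k\omega_k^\theta,\qquad \nu(\D)=\Big(\sum_k\omega_k\Big)^{1/p}.
\]
\end{definition}

As the mesh $|\D|$ tends to zero, $\tau(\D)\to0$ because $\theta>1$. For $p>1$ also $\nu(\D)\to0$, by Wiener's characterization of $G\Omega_p$ \cite[Theorem 8.22]{FV}.

\begin{example}\label{ex:sums}
For $p<2$ there are no defect sums and $\epsilon(\D)=0$. For $2\le p<3$, only the sums $\sum_kR_k^{ij}$ of the L\'evy areas $R_k^{ij}=\frac12(\X_k^{ij}-\X_k^{ji})$ enter $\epsilon(\D)$. For $3\le p<4$ one adds $\sum_kR_k^{ijl}$ and $\sum_kX^l_{s,t_k}R_k^{ij}$.
\end{example}

We use two standard facts. The first is the Euler estimate \cite[Corollary 10.15]{FV}. Define $f_n(x)\g^{(n)}=\sum_{|w|=n}V_w{\rm id}(x)\g^w$, so that $f_n$ is of class $C^{N+1-n}$. Then
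\begin{equation}\label{eq:euler}
y_t-y_s=\sum_{n=1}^Nf_n(y_s)\X^{(n)}_{s,t}+O(\omega(s,t)^\theta).
\end{equation}
Together with Taylor's formula and the shuffle identity, it gives
\begin{equation}\label{eq:controlled}
\phi(y_t)=\sum_{|w|<\ell}V_w\phi(y_s)\X^w_{s,t}+O(\omega(s,t)^{\ell/p})
\end{equation}
for $1\le\ell\le N$ and $\phi$ of class $C^\ell$ near the trajectory.

The second is the \emph{discrete sewing lemma}, which is Young's point-removal argument (see \cite{FV,LT20}). Let $\mu\geq0$ be superadditive on grid intervals and let $\vartheta>1$. If $\Xi$ vanishes on cells and $|\Xi_{s,t}-\Xi_{s,u}-\Xi_{u,t}|\le c\,\mu(s,t)^\vartheta$ for $s<u<t$ in $\D$, then $|\Xi_{s,t}|\le C_\vartheta\,c\,\mu(s,t)^\vartheta$.

\subsection{Calibration}

\begin{lemma}\label{lem:calib}
For $|\D|$ small enough, the principal solution exists, $|z_k|\le C\omega_k^{1/p}$, and
\begin{equation}\label{eq:expansion}
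\exp(z_k)=\Big(1+\sum_{2\le|v|\le N}\beta_v(y_{t_k})R_k^v\Big)\X_k+O(\omega_k^\theta).
\end{equation}
Here $\beta_v$ depends only on $f$, is of class $C^{N+1-|v|}$ where $f$ is invertible, and takes values in levels $1,\dots,|v|$. The first level of $\beta_{ij}$ is $\frac12f^{-1}[V_i,V_j]$.
\end{lemma}

\begin{proof}
Write $x=y_{t_k}$, $x'=y_{t_{k+1}}$ and $\Gamma(z)=z+f(x)^{-1}(x'-F(x,z))$. The variational equation gives $\partial_zF(x,z)=f(x)+O(|z|)$, so $|D\Gamma(z)|\le C|z|$ for $|z|\le1$. Choose $r>0$, independent of $k$ and $\D$, such that $|D\Gamma|\le\frac12$ on $\{|z|\le r\}$. For small mesh, $|\Gamma(0)|\le C\omega_k^{1/p}\le r/2$. Hence $\Gamma$ has exactly one fixed point $z_k$ in this ball, which is the solution of least norm, and
\begin{equation}\label{eq:stability}
|z-z_k|\le2|z-\Gamma(z)|\le C|x'-F(x,z)|,\qquad|z|\le r.
\end{equation}
Taking $z=0$ bounds $z_k$.

Define polynomials $\zeta_n(x,\g)$, homogeneous of degree $n\le N$ in $\g$, by $\zeta_1=\g^{(1)}$ and
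\[
f(x)\zeta_n=f_n(x)\g^{(n)}-\sum_{m=2}^n\frac{f_m(x)}{m!}\sum_{n_1+\dots+n_m=n}\zeta_{n_1}\otimes\dots\otimes\zeta_{n_m},
\]
and let $\zeta=\zeta_1+\dots+\zeta_N$. We have $F(x,z)=x+\sum_{m=1}^Nf_m(x)z^{\otimes m}/m!+O(|z|^{N+1})$. For $z=\zeta(x,\X_k)$, the terms of degree at most $N$ are those of \eqref{eq:euler}. So \eqref{eq:stability} gives $z_k=\zeta(x,\X_k)+O(\omega_k^\theta)$.

Let $P_j(x,\g)$ be the part of degree $j$ of $\exp(\zeta(x,\g))\g^{-1}-1$. It lies in levels $1,\dots,j$, and $P_1=0$. For $2\le j\le N$, write $P_j=\sum_{|v|=j}\beta_v(x)\g^v$. The coefficients are polynomials in $f^{-1},f_1,\dots,f_j$, which gives their regularity. By induction, $\zeta_n(x,\exp z)=0$ for all $n\ge2$ and $z\in\R^d$. Hence $P_j(x,\exp z)=0$, and
\[
P_j(x,\X_k)=P_j(x,\X_k)-P_j(x,\exp X_k)=\sum_{|v|=j}\beta_v(x)R_k^v.
\]
The terms with $j>N$ are $O(\omega_k^\theta)$, which proves \eqref{eq:expansion}. Finally, the first level of $P_2$ is $\zeta_2=\frac12\sum_{i,j}f^{-1}[V_i,V_j]\,\g^{ij}$.
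\end{proof}

\begin{remark}
The convergence proofs below use $z_k$ only through Lemma \ref{lem:calib}, so they apply to any increments $z_k+O(\omega_k^\theta)$. Since $|D\Gamma(z)|\le C|z|$, such increments are produced by $N$ iterations of $\Gamma$ started at $0$. No derivative of $f$ has to be computed.
\end{remark}

\subsection{Convergence of the principal solution}

Fix $\D$ with $\epsilon(\D),\tau(\D)\le1$ and put $\eta=\epsilon(\D)+\tau(\D)$. We may assume $\eta>0$, since otherwise $\X$ is constant. On grid intervals define
\[
\varpi(s,t)=t-s+\omega(s,t)+\sum_{|\mathbf a|\le N}\big(\eta^{-1}\|\Sigma^{\mathbf a}\|_{p/|\mathbf a|,\D\cap[s,t]}\big)^{p/|\mathbf a|}+\eta^{-1}\sum_{s\le t_k<t}\omega_k^\theta .
\]
This function is superadditive and bounded by $C$. For $J=[s,t]$, write $\lambda_J=\lambda_{s,t}=\varpi(s,t)^{1/p}$.

A \emph{weight of order $\ell$} on a grid interval $J$ is a family $G=(G_u)_{u\in J\cap\D}$ of polynomials in $\g$ of degree less than $\ell$. Its \emph{value} at $u$ is the constant term $G_u(1)$. Its expansion at $s$ is $(\TT_sG)_u(\g)=G_s(\X_{s,u}\g)$, $u\geq s$. Let $|P|_n$ be the largest modulus of a coefficient of degree $n$ in $P$. We define $\|G\|_J$ as the least $c$ such that
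\[
|G_u|_n\le c\lambda_J^{-n},\qquad |G_{u'}-(\TT_uG)_{u'}|_n\le c\lambda_J^{-\ell}\lambda_{u,u'}^{\ell-n}
\]
for $0\le n<\ell$ and $u\le u'$ in $J\cap\D$. We call $G$ \emph{exact} if the second left side always vanishes. The norm does not increase under restriction to a subinterval. Chen's identity gives $\TT_u\TT_s=\TT_s$ for $s\le u$. Therefore $\TT_sG$ is exact, and for $[s,t]\subset J$,
\begin{equation}\label{eq:taylor}
\|G-\TT_sG\|_{[s,t]}\le(\lambda_{s,t}/\lambda_J)^\ell\|G\|_J,\qquad\|\TT_sG\|_{[s,t]}\le2\|G\|_J.
\end{equation}

\begin{lemma}\label{lem:weights}
For $1\le i\le m$, let $2\le|v_i|\le N$ and let $G^i$ be a weight of order $N+1-|v_i|$ on a grid interval $J$. Put $n=\sum_i|v_i|$ and
\[
W_{s,t}=\sum_{s\le t_{k_1}<\dots<t_{k_m}<t}\ \prod_{i=1}^mG^i_{t_{k_i}}(1)R^{v_i}_{k_i}.
\]
Then $|W_J|\le C_m\,\eta\,\lambda_J^n\prod_i\|G^i\|_J$.
\end{lemma}

\begin{proof}
We first show that $|\Sigma^{\mathbf a}_{s,t}|\le C_{\mathbf a}\eta\lambda_{s,t}^{|\mathbf a|}$ for every $\mathbf a$, by induction on the degree. For $|\mathbf a|\le N$ this follows from the definition of $\varpi$. If $|\mathbf a|>N$, then $\mathbf a$ has at least two entries, so $\Sigma^{\mathbf a}$ vanishes on cells. By Chen's identity, $\Sigma^{\mathbf a}_{s,t}-\Sigma^{\mathbf a}_{s,u}-\Sigma^{\mathbf a}_{u,t}$ is a sum of products of total degree $|\mathbf a|$. Each product consists of coordinates of $\X_{s,u}$ and one or two defect sums of lower degree. It is therefore $O(\eta\lambda_{s,t}^{|\mathbf a|})$, and sewing applies because $|\mathbf a|>p$.

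Normalize $\|G^i\|_J=1$. An exact weight on $J=[s,t]$ has values $\sum_ac_a\X^a_{s,u}$ with $|c_a|\le\lambda_J^{-|a|}$. So the bound just proved gives the lemma when all the weights are exact.

We continue by induction on $m$ and, for fixed $m$, on the number of weights that are not exact. Let $G=G^i$ be such a weight and $\ell$ its order. Write $W[G']$ for the sum with $G'$ in place of $G$. For $[s,t]\subset J$ put $\Xi_{s,t}=W_{s,t}[G-\TT_sG]$, which vanishes on cells. Splitting the summation range at $u$ gives
\[
\Xi_{s,t}-\Xi_{s,u}-\Xi_{u,t}=W_{u,t}[\TT_u(G-\TT_sG)]+\sum_{j=1}^{m-1}W^{\le j}_{s,u}W^{>j}_{u,t}.
\]
Here $W^{\le j}$ and $W^{>j}$ are formed from the first $j$ and the last $m-j$ entries, with $G-\TT_sG$ in position $i$. The first term has fewer inexact weights, and the other sums have fewer entries. By induction and \eqref{eq:taylor}, the right side is at most $C\eta\lambda_J^{-\ell}\lambda_{s,t}^{n+\ell}$ in modulus. As $n+\ell\ge N+1>p$, sewing gives $|\Xi_J|\le C\eta\lambda_J^n$. The remaining term $W_J[\TT_{\min J}G]$ again has fewer inexact weights.
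\end{proof}

\begin{theorem}\label{thm:general}
Let $p\ge1$, $\X\in G\Omega_p(\R^d)$ and $f\in{\rm Lip}(\gamma)$ with $\gamma>p$, and let $f$ be invertible along $y=I(\X)$. There are $\delta_0,C>0$ such that the principal solution exists whenever $|\D|\le\delta_0$. If moreover $\epsilon(\D)\le1$, then
\begin{align}
\rho_p(\hX^\D,\X^\D)&\le C\big(\epsilon(\D)+\tau(\D)\big),\label{eq:boundA}\\
\rho_p(\hX^\D,\X)&\le C\big(\epsilon(\D)+\tau(\D)+\nu(\D)\big).\label{eq:boundB}
\end{align}
In particular, for $p>1$, we have $\hX^\D\to\X$ whenever $|\D|\to0$ and $\epsilon(\D)\to0$.
\end{theorem}

\begin{proof}
Put $b_k=\sum_v\beta_v(y_{t_k})R_k^v$ and $\mathbf Q_k=(1+b_k)\X_k$. On a grid interval $J=[s,t]$, with products ordered from left to right,
\begin{equation}\label{eq:Q}
\mathbf Q_{s,t}:=\prod_{s\le t_k<t}\mathbf Q_k=\Big[\prod_{s\le t_k<t}\big(1+\X_{s,t_k}b_k\X_{s,t_k}^{-1}\big)\Big]\X_{s,t}.
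\end{equation}
A coordinate at level $n$ of $\X_{s,u}\beta_v(y_u)\X_{s,u}^{-1}$ is a linear combination of terms $\X^a_{s,u}\phi(y_u)$, where $\phi$ is a coordinate of $\beta_v$ and $n-|v|\le|a|<n$. We claim that such a term is the value of a weight $G$ of order $\ell=N+1-|v|$ with $\|G\|_J\le C\lambda_J^{|a|}$.

Let $B_u(\g)=\sum_{|w|<\ell}V_w\phi(y_u)\g^w$. Applying \eqref{eq:controlled} to $V_w\phi$ gives $|B_{u'}-(\TT_uB)_{u'}|_j\le C\lambda_{u,u'}^{\ell-j}$. Let $G_u$ be the part of degree less than $\ell$ of $\tilde G_u(\g)=(\X_{s,u}\g)^aB_u(\g)$. Since $\lambda_J\le C$, the terms of degree $j$ in $\tilde G_u$ have coefficients $O(\lambda_J^{|a|-j})$. For $j<\ell$, those of
\[
\tilde G_{u'}(\g)-\tilde G_u(\X_{u,u'}\g)=(\X_{s,u'}\g)^a\big(B_{u'}-(\TT_uB)_{u'}\big)(\g)
\]
are $O(\lambda_J^{|a|}\lambda_{u,u'}^{\ell-j})$. A discarded term of degree $j'\ge\ell$ changes them by $O(\lambda_J^{|a|-j'}\lambda_{u,u'}^{j'-j})$. Both bounds are $O(\lambda_J^{|a|-\ell}\lambda_{u,u'}^{\ell-j})$, which proves the claim.

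Now expand the bracket in \eqref{eq:Q}. Its level $n\geq1$ is a combination of sums as in Lemma \ref{lem:weights}, with $m\le n$ and $\sum_i(|a_i|+|v_i|)\ge n$. It is therefore $O(\eta\lambda_J^n)$, and so is $\mathbf Q^{(n)}_{s,t}-\X^{(n)}_{s,t}$. Next,
\[
\hX^\D_{s,t}-\mathbf Q_{s,t}=\sum_{s\le t_k<t}\hX^\D_{s,t_k}\big(\exp(z_k)-\mathbf Q_k\big)\mathbf Q_{t_{k+1},t}.
\]
The middle factor is $O(\omega_k^\theta)$ and has no scalar part, so level $n$ of the right side involves only lower levels of $\hX^\D$. By induction on the level, $\hX^\D$ is bounded and the difference is $O(\sum_{s\le t_k<t}\omega_k^\theta)=O(\eta\varpi(s,t))$. As $n\le p$, we obtain
\begin{equation}\label{eq:grid}
|(\hX^\D_{s,t}-\X_{s,t})^{(n)}|\le C\eta\,\varpi(s,t)^{n/p},\qquad s<t\text{ in }\D .
\end{equation}
The function $\varpi$ does not depend on $f$, and $X^\D$ is the principal solution for $f\equiv{\rm Id}$. So \eqref{eq:grid} also holds for $\X^\D$.

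An arbitrary interval is the union of a grid interval $J$ and at most two pieces that each lie in one cell; any of these may be absent. Give $J$ the mass $\varpi(J)$. Give a piece occupying a fraction $h$ of cell $k$ the mass $h\varpi(t_k,t_{k+1})$. On this piece, level $n$ of $\hX^\D$ or $\X^\D$ is $h^n$ times its value on the cell. Thus, on a part of mass $\mu$, both are $O(\mu^{n/p})$ and their difference is $O(\eta\mu^{n/p})$. By Chen's identity the same holds on the whole interval, with $\mu$ its total mass. Over a partition of $[0,T]$ the masses add up to at most $2\varpi(0,T)$. This proves \eqref{eq:boundA}.

Finally, let $\mu'$ be the sum of $\omega(\text{piece})+h\omega_k$ over the two pieces. Chen's identity bounds level $n$ of $\X^\D-\X$ on the whole interval by
\[
C\eta\,\varpi(J)^{n/p}+C(\mu')^{1/p}\big(\mu'+\varpi(J)\big)^{(n-1)/p}.
\]
Over a partition, the $\mu'$ add up to at most $2\nu(\D)^p$. H\"older's inequality gives $\rho_p(\X^\D,\X)\le C(\eta+\nu(\D))$, and \eqref{eq:boundB} follows.
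\end{proof}

\section{Piecewise Linear Approximations}\label{sec:pl}

We now ask whether $\X^\D\to\X$ alone implies $\hX^\D\to\X$.

\subsection{Convergence for $p<3$}

\begin{theorem}\label{thm:below3}
Under the assumptions of Theorem \ref{thm:general} on $\X$ and $f$, let $p<3$. Put $\rho=\rho_p(\X^\D,\X)$, $\hat\rho=\rho_p(\hX^\D,\X)$ and $\tau=\tau(\D)$. There are $c,C>0$ such that, if $|\D|\le c$ and $\min(\rho,\hat\rho)\le c$, then
\[
C^{-1}(\rho+\tau)\le\hat\rho+\tau\le C(\rho+\tau).
\]
Hence, along any sequence of partitions with vanishing mesh, $\hX^\D\to\X$ if and only if $\X^\D\to\X$.
\end{theorem}

\begin{proof}
For $p<2$ this is \eqref{eq:boundA}, since $\epsilon(\D)=0$. Let $2\le p<3$. On grid intervals, Chen's identity gives
\begin{equation}\label{eq:S}
S_{s,t}:=\sum_{s\le t_k<t}R_k^{(2)}=(\X_{s,t}-\X^\D_{s,t})^{(2)}.
\end{equation}
Thus $\epsilon(\D)\le\rho$. We claim that also $\epsilon(\D)\le C(\hat\rho+\tau)$ when $\hat\rho$ and $|\D|$ are small. Given this, \eqref{eq:boundA} yields $|\rho-\hat\rho|\le C(\min(\rho,\hat\rho)+\tau)$, which is the assertion.

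Write $\|\cdot\|_J$ for the $p/2$-variation over the grid points in $J$. By \eqref{eq:expansion}, the path $E=\hat X^\D-X^\D$ has increments $b(y_{t_k})R_k^{(2)}+O(\omega_k^\theta)$, with $b$ of class $C^1$. The sum $\Xi_{s,t}=\sum_{s\le t_k<t}(b(y_{t_k})-b(y_s))R_k^{(2)}$ vanishes on cells and satisfies
\[
|\Xi_{s,t}-\Xi_{s,u}-\Xi_{u,t}|\le C\omega(s,t)^{1/p}\|S\|_{[s,t]}.
\]
The right side is a superadditive function raised to the power $3/p>1$. Sewing therefore gives $\|E\|_J\le C(\|S\|_J+\tau)$. Moreover,
\[
(\hX^\D_{s,t}-\X^\D_{s,t})^{(2)}=\int_s^tE_{s,u}\otimes d\hat X^\D_u+\int_s^tX^\D_{s,u}\otimes dE_u.
\]
For $q\geq1$, the $q$-variation of a polygon is attained on its vertices. So for grid intervals $[s,t]\subset J$, Young's inequality bounds this expression by $C\|E\|_{[s,t]}(\hat\rho+\omega(J)^{1/p})$. With \eqref{eq:S},
\[
\|S\|_J\le\hat\rho+C_1\big(\hat\rho+\omega(J)^{1/p}\big)\big(\|S\|_J+\tau\big).
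\]
If $\hat\rho$ and $\omega(J)^{1/p}$ are at most $1/(4C_1)$, then $\|S\|_J\le2\hat\rho+\tau$. For small mesh, $[0,T]$ splits into a bounded number of such grid intervals. Since $S$ is additive, the claim follows.
\end{proof}

Since $\hat X^\D$ depends only on $f$ and $y$, the theorem also gives identifiability for $p<3$: at most one element of $\mathcal I^{-1}(y)$ is the limit of its dyadic interpolations.

\subsection{Divergence for $p\ge3$}

Take $d=4$, $T=1$, $y_0=0$ and the system
\begin{equation}\label{eq:heis}
dY^i=dX^i\quad(i=1,2,3),\qquad dY^4=dX^4+\chi(Y^1)\,dX^2,
\end{equation}
where $\chi$ is smooth with compact support and $\chi(u)=u$ on $[-1,1]$. Then $\det f\equiv1$, and \eqref{eq:calib} always has exactly one solution. If $|X^1|\le1$ and $X^4\equiv0$, it is
\begin{equation}\label{eq:heissol}
z_k^i=X^i_k\quad(i=1,2,3),\qquad z_k^4=R_k^{12}.
\end{equation}
Thus calibration reads the area of a loop hidden in a cell as motion in the fourth coordinate. We shall hide loops whose effects on $\X$ cancel by the Jacobi identity, while their effects on $\hX^\D$ add up. The device of inserting small loops comes from non-standard Wong--Zakai approximations; see \cite{FO}.

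In this subsection, signatures of paths in $\R^3$ are truncated at level $3$, and $\|\g\|$ is the least length of a path with signature $\g$. This norm is subadditive and homogeneous under dilations, and $|\g^{(n)}|\le\|\g\|^n$. We write $|P|_3$ for the $3$-variation of the lift of a polygon $P$ in this norm. It is subadditive under concatenation.

\begin{lemma}\label{lem:polygon}
There is $c_*\in(0,1]$ with the following property. For all $\varepsilon,M>0$ there are a closed polygon $Q$ in $\R^3$, starting at $0$ and visiting $c_*\varepsilon e_1$, and closed polygons $L_1,\dots,L_r$ with six edges each, based at successive points $x_1,\dots,x_r$ of $Q$, such that
\[
|Q|_3\le\varepsilon,\qquad|P|_3\le\varepsilon,\qquad\sum_{i=1}^r\langle x_i,e_3\rangle A^{12}(L_i)\ge M.
\]
Here $P$ is $Q$ with the loops $L_i$ inserted, and $A^{12}$ is the L\'evy area in the first two coordinates.
\end{lemma}

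\begin{proof}
Call a group-valued path $\g$ on $[0,1]$ \emph{elementary} if it starts at $1$ and is a finite concatenation of arcs $u\mapsto\exp(u\xi)$. Each $\xi$ must be a multiple of some $e_i$ or of some $[e_i,e_j]$; in the second case the arc is called \emph{hidden}. Let $\g^\circ$ be $\g$ with the hidden arcs replaced by pauses. It is the lift of the polygon $x=\g^{(1)}$. Let $A_t$ be the coefficient of $[e_1,e_2]$ accumulated along hidden arcs up to time $t$, and put $\Psi(\g)=\int_0^1\langle x,e_3\rangle\,dA$. Elementary paths are $\frac12$-H\"older for $\|\cdot\|$. We denote their $\frac13$-H\"older constant by $[\g]$.

Let $\mathbf h$ run, for the three cyclic permutations $(i,j,l)$ of $(1,2,3)$ in turn, through the four arcs of
\[
\exp(e_l)\exp([e_i,e_j])\exp(-e_l)\exp(-[e_i,e_j])=\exp([e_l,[e_i,e_j]]).
\]
The Jacobi identity gives $\mathbf h_1=1$. Also $\mathbf h^\circ_1=1$, $A_1=0$ and $\Psi(\mathbf h)=1$. Put $c=\max([\mathbf h],[\mathbf h^\circ])$.

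Suppose that $\g$ is elementary and $[\g],[\g^\circ]<3c$. Define $\g'$ on each interval $[j/n,(j+1)/n]$ as follows. During the first half it runs the corresponding part of $\g$ at double speed. During the second half it runs $\mathbf h$ dilated by $n^{-1/3}$. Each of these $n$ loops adds $1/n$ to $\Psi$, so $\Psi(\g')=\Psi(\g)+1$.

Complete loops have trivial increment. Hence $\g'_{s,t}$ is the product of at most two partial loops and an increment of $\g$ over a time at most $\min(2(t-s),t-s+1/n)$. If $L$ is the $\frac12$-H\"older constant of $\g$, this gives
\[
\|\g'_{s,t}\|\le\min\Big\{L(2(t-s))^{1/2}+2c\,(2(t-s))^{1/3},\ \ [\g](t-s+1/n)^{1/3}+2c\,n^{-1/3}\Big\}.
\]
Since $2^{4/3}<2.9$, the first bound is at most $2.9c(t-s)^{1/3}$ when $t-s\le h_0$, for some $h_0>0$ independent of $n$. For $t-s\ge h_0$, the second bound divided by $(t-s)^{1/3}$ tends uniformly to $[\g]$ as $n\to\infty$. So $[\g']<3c$ for large $n$, and likewise $[(\g')^\circ]<3c$. Starting from $\mathbf h$ and iterating, we obtain $\g$ with $[\g],[\g^\circ]<3c$ and $\Psi(\g)$ as large as we wish. The polygon $Q=\g^{(1)}$ is closed and visits $e_1$.

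It remains to realize the hidden arcs by loops. The triangle $0\to u\to v\to0$ has log-signature $\frac12[u,v]$ plus a term of level $3$, which changes sign when $(u,v)$ is replaced by $(-u,-v)$. These two triangles in succession therefore form a loop with six edges and signature exactly $\exp([u,v])$. Cut each hidden arc into $n$ equal parts and replace each part by such a loop, of length $O(n^{-1/2})$. This defines $P$ and the $L_i$, and $\sum_i\langle x_i,e_3\rangle A^{12}(L_i)=\Psi(\g)$. An increment of the lift of $P$ is the product of an increment of $\g$ and at most two partial loops. By Minkowski's inequality,
\[
|P|_3\le[\g]+2\Big(\sum_i{\rm length}(L_i)^3\Big)^{1/3}=[\g]+O(n^{-1/6}),
\]
which is at most $4c$ for large $n$. Finally, dilate by $\varepsilon/(4c)$ and put $c_*=1/(4c)$. This multiplies $\Psi$ by $(c_*\varepsilon)^3$, so it suffices to have chosen $\Psi(\g)\ge M(c_*\varepsilon)^{-3}$.
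\end{proof}

\begin{theorem}\label{thm:counter}
There is $\X\in G\Omega_3(\R^4)$ such that the following holds for the system \eqref{eq:heis}, the partitions $\D_n=\{k2^{-n}\}$ and every $p\ge3$. The interpolations satisfy $\rho_p(\X^{\D_n},\X)\to0$ and each discrete inverse problem has exactly one solution, but
\[
\limsup_{n\to\infty}\ \inf_{\tilde\X\in\mathcal I^{-1}(y)}\rho_p(\hX^{\D_n},\tilde\X)=\infty.
\]
\end{theorem}

\begin{proof}
We first parameterize the polygon $P$ of Lemma \ref{lem:polygon} on $[0,1]$. Give $Q$ a separate edge of length zero for each $L_i$, and let $q$ be the resulting number of edges. Run edge $j$ linearly on $[1-2^{1-j},1-2^{-j}]$, and rest at $0$ after the last edge. Let $b_i$ be the final time of the edge reserved for $L_i$. During that pause, run edge $j$ of $L_i$ linearly on $[b_i-2^{1-n},b_i-2^{-n}]$, where $n=q+6(i-1)+j$.

For $n\le q$, the interpolation on $\D_n$ consists of the first $n$ edges of $Q$ and a chord. For $q<n\le q':=q+6r$, it consists of an initial part of $P$, a chord and a final part of $Q$. For $n\ge q'$ it equals $P$. So every dyadic interpolation has $|\cdot|_3\le3\varepsilon$. On each cell of $\D_q$, the path either is linear, or runs through exactly one $L_i$ and otherwise rests.

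For $m\ge1$, take such a block with $\varepsilon=2^{-m}$ and $M=4^m$, and call its two levels $q_m,q_m'$. Put $k_1=0$ and $k_{m+1}=k_m+1+q'_m$. Let $x$ run block $m$, affinely rescaled in time, on $[2^{-k_m-1},2^{-k_m}]$, and let $x=0$ elsewhere. Put $X=(x,0)$, so that $|X|\le\frac12$.

Every dyadic interpolation of $x$ has $|\cdot|_3\le3$. For $n\ge k_m$, the interpolation on $\D_n$ equals $x$ on $[2^{-k_m},1]$ and has $|\cdot|_3\le6\cdot2^{-m}$ on $[0,2^{-k_m}]$. By Chen's identity, any two such interpolations are within $C2^{-m}$ in $\rho_3$. They therefore converge to some $\X\in G\Omega_3(\R^4)$. By continuity of the Lyons extension \cite[Chapter 9]{FV}, they converge in $\rho_p$ for all $p\ge3$.

Now let $n=k_m+1+q_m$ and write $\hX=\hX^{\D_n}$. The earlier blocks are linear on cells, so they have no defect. The later blocks lie in the first cell, on which $\hat X^1=\hat X^3=0$. Choose $s$ in the first cell with $x_s=c_*2^{-m-1}e_1$. By \eqref{eq:heissol}, summing over the loops of block $m$,
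\[
\hat X^1_{s,1}=0,\qquad\hX^{34}_{s,1}=\sum_i\langle x_i,e_3\rangle A^{12}(L_i)\ge4^m.
\]
Let $\tilde\X\in\mathcal I^{-1}(y)$ and $\rho=\rho_p(\hX,\tilde\X)$. The first equation of \eqref{eq:heis} forces $\tilde X^1_{s,1}=-c_*2^{-m-1}$. Both rough paths satisfy $\g^1\g^{34}=\g^{134}+\g^{314}+\g^{341}$. Subtracting the two identities over $[s,1]$ gives
\[
c_*2^{-m-1}(4^m-\rho)\le|\tilde X^1_{s,1}\tilde\X^{34}_{s,1}|\le3\rho.
\]
Hence $\rho\ge c_*2^{m-3}$.
\end{proof}

\section{Fractional Brownian Motion}\label{sec:fbm}

Let $T=1$, $\frac14<H\le\frac12$ and $\D=\{k\delta\}$ with $\delta=2^{-n}$. We write $\hat X^\delta$ and $X^\delta$ for the corresponding paths. The coordinates of $X$ are independent fractional Brownian motions, indexed by \emph{noise letters}, together with at most one further coordinate equal to $t$. This allows for a drift. We assume that $f$ is invertible everywhere.

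Let $\X$ be the canonical lift; see \cite{CQ} and \cite[Chapter 15]{FV}. Its first three levels are the almost sure and $L^q$ limits of those of the dyadic interpolations, and they inherit stationarity and scaling. For $1/p<\alpha<H$, we have $\omega(s,t)^{1/p}\le K(t-s)^\alpha$. In this section $K$ denotes an almost surely finite random constant independent of $\delta$, and $C$ is deterministic.

\subsection{Rate of convergence}

Moment bounds like those below appear in \cite{AN,LST,LT19}. We derive all that we need from one inequality. Let $\HH$ be the Gaussian space of the noise and $\HH_k$ the closed span of its increments inside cell $k$.

\begin{lemma}\label{lem:gauss}
The map $U:\bigoplus_k\HH_k\to\HH$, $(h_k)\mapsto\sum_kh_k$, has $\|U\|^2\le2$. Consequently:
\begin{itemize}
\item[(i)] If $\Phi_k$ is centered and has chaos order at most $3$ over $\HH_k$, then $\E(\sum_k\Phi_k)^2\le8\sum_k\E\Phi_k^2$.
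\item[(ii)] If $\Phi_k$ is in the second chaos over $\HH_k$ and $Z_k\in\HH$, then $\E(\sum_kZ_k\Phi_k)^2\le C\sum_k\E Z_k^2\,\E\Phi_k^2$.
\end{itemize}
\end{lemma}

\begin{proof}
By independence and density, it suffices to treat combinations of the increments $\Delta_a$ of one coordinate $B$ over the intervals $J_a$ of a refinement of $\D$. Since $H\le\frac12$, we have $w_{ab}:=-\E\Delta_a\Delta_b\ge0$ for $a\ne b$. Also
\[
m_a:=\E\Delta_aB_1=H\int_{J_a}\big(u^{2H-1}+(1-u)^{2H-1}\big)du\ge2H|J_a|,
\]
and
\begin{equation}\label{eq:form}
\E\Big(\sum_ac_a\Delta_a\Big)^2=\sum_am_ac_a^2+\sum_{a<b}w_{ab}(c_a-c_b)^2.
\end{equation}
Let $h_k$ be the part of $\sum_ac_a\Delta_a$ in cell $k$. Then $\sum_k\E h_k^2$ is given by the same formula, except that $c_a^2+c_b^2$ replaces $(c_a-c_b)^2$ when $J_a$ and $J_b$ lie in different cells. This proves $\|U\|^2\le2$.

For (i), apply $U^{\otimes j}$ to the orthogonal sum of the kernels of order $j\le3$. For (ii), let $\Lambda_k\in\HH_k^{\otimes2}$ be the kernel of $\Phi_k$. The product formula for multiple integrals gives $Z_k\Phi_k=I_3(Z_k\tilde\otimes\Lambda_k)+2\Lambda_kZ_k$, where the contraction $\Lambda_kZ_k$ lies in $\HH_k$. Apply ${\rm Id}\otimes U\otimes U$ to the orthogonal sum of the $Z_k\otimes\Lambda_k$, and $U$ to that of the $\Lambda_kZ_k$.
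\end{proof}

\begin{lemma}\label{lem:moments}
Let $q<\infty$ and let the sums run over the cells of a grid interval $[s,t]$. Then
\begin{align}
\textstyle\|\sum R_k^v\|_{L^q}&\le C\delta^{2H-1/2}(t-s)^{1/2}&&\text{if $v$ consists of two noise letters},\label{eq:m1}\\
\textstyle\|\sum R_k^v\|_{L^q}&\le C\delta^{3H-1/2}(t-s)^{1/2}&&\text{for all other $v$ with $|v|\in\{2,3\}$},\label{eq:m2}\\
\textstyle\|\sum X^i_{s,t_k}R_k^v\|_{L^q}&\le C\delta^{2H-1/2}(t-s)^{1/2+H}&&\text{if $|v|=2$}.\label{eq:m3}
\end{align}
For each $\kappa>0$, the same bounds hold almost surely, for all $\delta$ and all grid intervals, with $K\delta^{-\kappa}$ in place of $C$.
\end{lemma}

\begin{proof}
By hypercontractivity we may take $q=2$. If $v$ contains only noise letters, then $\|R_k^v\|_{L^2}\le C\delta^{H|v|}$. In that case $R_k^v$ lies in the second chaos when $|v|=2$, and is centered by symmetry when $|v|=3$. Lemma \ref{lem:gauss} gives the three bounds.

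Now let $v$ contain the time letter. If $|v|=2$, then $R_k^v$ is centered and of size $\delta^{1+H}\le\delta^{3H}$. Lemma \ref{lem:gauss} gives \eqref{eq:m2}, and the triangle inequality bounds the sum in \eqref{eq:m3} by $C\delta^H(t-s)^{1+H}$. If $|v|=3$, the triangle inequality gives $C\delta^{2H}(t-s)$. These bounds suffice because $H\le\frac12$.

There are at most $\delta^{-2}$ grid intervals. Markov's inequality with $q\kappa>3$ and the Borel--Cantelli lemma give the last assertion.
\end{proof}

\begin{theorem}\label{thm:rate}
Let $1/H<p<4$ and $\gamma>p$. Almost surely, $\hat X^\delta$ exists for all small $\delta$, and for every $\kappa>0$,
\[
\rho_p(\hX^\delta,\X^\delta)=O(\delta^{2(H-1/p)-\kappa}),\qquad\rho_p(\hX^\delta,\X)=O(\delta^{H-1/p-\kappa}).
\]
There is $c>0$ such that, almost surely for all small $\delta$, every path that is linear on the cells is at distance at least $c\,\delta^{H-1/p}$ from $\X$. In particular,
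\[
\rho_p(\hX^\delta,\X)\big/\rho_p(\X^\delta,\X)\to1\quad\text{almost surely}.
\]
\end{theorem}

\begin{proof}
On grid intervals, $(t-s)^{1/2}\le\delta^{1/2-j/p}(t-s)^{j/p}$ for $j=2,3$, because $p<4$. Also $(t-s)^H\le(t-s)^{1/p}$. Example \ref{ex:sums} and Lemma \ref{lem:moments} therefore give $\epsilon(\D)\le K\delta^{2(H-1/p)-\kappa}$. The H\"older bound on $\omega$ gives $\nu(\D)\le K\delta^{H-1/p-\kappa}$ and $\tau(\D)\le K\delta^{(N+1)H-1-\kappa}$. Since $(N+1)H-1>(N+1)(H-1/p)$, both upper bounds follow from Theorem \ref{thm:general}.

Let $\xi_k$ be the difference between the increments of one noise coordinate over the two halves of cell $k$. If $x$ is linear on cells, then
\[
\|x-X\|_p^p\ge2^{-p}\sum_k|\xi_k|^p\ge2^{-p}\delta^{p/2-1}\Big(\sum_k\xi_k^2\Big)^{p/2}.
\]
The variable $\delta^{1-2H}\sum_k\xi_k^2$ has mean $4^{1-H}-1>0$, and variance $O(\delta)$ by Lemma \ref{lem:gauss}. So it converges almost surely to its mean, which gives the lower bound. The last assertion follows because $\rho_p(\hX^\delta,\X^\delta)=o(\delta^{H-1/p})$.
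\end{proof}

\subsection{Distribution of the error}

Let $A_{s,t}$ be the L\'evy area of a planar two-sided fractional Brownian motion, and set
\[
\sigma_H^2=\sum_{k\in\mathbb Z}\E[A_{0,1}A_{k,k+1}].
\]
For example, $\sigma_{1/2}=\frac12$. Let $A_k=(R_k^{ij})_{i<j}$, where $i,j$ run over the noise letters. Let $W=(W^{ij})_{i<j}$ be a standard Brownian motion independent of $X$. Stable convergence is understood with respect to $\sigma(X)$. Put
\[
\bar S_{s,t}=\delta^{1/2-2H}\sum_{s\le t_k<t}A_k,\qquad\bar S'_{s,t}=\delta^{1/2-2H}\sum_{s\le t_k<t}X_{s,t_k}\otimes A_k.
\]
The limit theorem for $\bar S$ is known; see \cite{NTU,LT19,AN}. The last two papers also treat weighted sums of areas for $H>\frac13$. We give a proof that includes $\bar S'$.

\begin{lemma}\label{lem:areaclt}
We have $0<\sigma_H<\infty$. Jointly for finitely many intervals with dyadic endpoints, $(\bar S_{s,t},\bar S'_{s,t})$ converges stably to $\sigma_H(W_{s,t},\int_s^tX_{s,u}\otimes dW_u)$.
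\end{lemma}

\begin{proof}
By \eqref{eq:form}, the Wiener integral of a step function $h$ on a unit interval has variance at least $2H\int h^2$. Between disjoint intervals, the covariance kernel is $H(2H-1)|u-v|^{2H-2}$. So correlations between the Gaussian spaces of $[0,1]$ and $[k,k+1]$ are $O(|k|^{2H-2})$, and those between their second chaoses are $O(|k|^{4H-4})$. The series for $\sigma_H^2$ thus converges absolutely.

Let $\xi_j,\xi'_j$ be the unit increments of the two coordinates and $r(j)=\E\xi_0\xi_j$. Chen's identity gives
\[
\Theta_k:=\xi_{2k}\xi'_{2k+1}-\xi_{2k+1}\xi'_{2k}=2(A_{2k,2k+2}-A_{2k,2k+1}-A_{2k+1,2k+2}).
\]
If $\sigma_H=0$, scaling would give $\E(\sum_{k=1}^n\Theta_k)^2=o(n)$. However, the signs noted in the proof of Lemma \ref{lem:gauss} imply $\sum_{j\ne0}|r(j)|\le1$, and hence $|r(j)|\le\frac12$ for $j\ne0$. Therefore
\[
\sum_k\E\Theta_0\Theta_k=2\sum_k\big(r(2k)^2-r(2k-1)r(2k+1)\big)\ge2\Big(1-\sum_{j\text{ odd}}r(j)^2\Big)\ge1,
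\]
a contradiction.

Areas of distinct pairs of letters are uncorrelated, as one sees by changing the sign of one coordinate. So the covariances of $\bar S$ converge to those of $\sigma_HW$. A fixed linear combination of increments of $\bar S$ lies in the second chaos, with kernel $U(\bigoplus_k\Lambda_k)U^*$ and $\|\Lambda_k\|\le C\delta^{1/2}$. The operator norm of this kernel tends to zero, and hence so does its contraction with itself. By the multivariate fourth moment theorem \cite{NP,PeT}, a vector of multiple integrals with convergent covariances and vanishing contractions has a Gaussian limit. Adjoin finitely many values of the noise, which are uncorrelated with $\bar S$. This proves stable convergence of $\bar S$.

Now freeze $X_{s,t_k}$, in the definition of $\bar S'_{s,t}$, at the preceding point of a fixed dyadic grid of mesh $\Delta$. By Lemma \ref{lem:gauss}, the error is $O(\Delta^H)$ in $L^2$, uniformly in $\delta\le\Delta$. The frozen sum converges stably, jointly with $\bar S$, to a Riemann sum for $\sigma_H\int_s^tX_{s,u}\otimes dW_u$. Let $\Delta\to0$.
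\end{proof}

\begin{theorem}\label{thm:clt}
Let $\frac14<H\le\frac12$ and $\gamma>\max(3,1/H)$. Set $\hat X^\delta=0$ when there is no principal solution. Then, stably in $C([0,1],\R^d)$,
\[
\delta^{1/2-2H}\big(\hat X^\delta-X^\delta\big)\longrightarrow\sigma_H\sum_{i<j}\int_0^{\,\cdot}f(Y_u)^{-1}[V_i,V_j](Y_u)\,dW^{ij}_u,
\]
where the sum is over noise letters. If one of these brackets is non-zero at $y_0$, the error $\max_k|\hat X^\delta_{t_k}-X_{t_k}|$ has exact order $\delta^{2H-1/2}$ in probability.
\end{theorem}

\begin{proof}
Choose $p$ with $\max(3,1/H)<p<\min(4,\gamma)$, so that $N=3$. Take $\alpha<H$ close to $H$ and $\kappa>0$ small. The first level of \eqref{eq:expansion} reads
\[
z_k-X_k=\sum_v\beta_v^{(1)}(Y_{t_k})R_k^v+O(K\delta^{4\alpha}).
\]
The remainders add up to at most $K\delta^{4\alpha-1}$. For the words in \eqref{eq:m2}, Lemma \ref{lem:moments} and $t-s\geq\delta$ give
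\[
\Big|\sum_{s\le t_k<t}R_k^v\Big|\le K\delta^{3H+\alpha-1-2\kappa}(t-s)^{1-\alpha+\kappa}.
\]
Their coefficients are $\alpha$-H\"older in time. Sewing, as in the proof of Theorem \ref{thm:below3}, bounds their contribution uniformly by $K\delta^{3H+\alpha-1-2\kappa}$. Both bounds are $o(\delta^{2H-1/2})$, since $4H-1>2H-\frac12$.

It remains to study the piecewise linear process with grid values
\[
M_t=\delta^{1/2-2H}\sum_{t_k<t}b_{t_k}A_k,\qquad b_t=\big(f^{-1}[V_i,V_j](Y_t)\big)_{i<j}.
\]
We pass from unweighted to weighted sums by the method of \cite{LT20}. By \eqref{eq:controlled}, there is an $\alpha$-H\"older process $b'$ with $|b_t-b_s-b'_sX_{s,t}|\le K(t-s)^{2\alpha}$. Choose $\alpha'<\frac12$ with $\alpha'+2\alpha>1$. Let $K_\delta$ be the least constant such that
\[
|\bar S_{s,t}|\le K_\delta(t-s)^{\alpha'},\qquad|\bar S'_{s,t}|\le K_\delta(t-s)^{\alpha'+\alpha}
\]
on all dyadic intervals $[i2^{-j},(i+1)2^{-j}]$ of length at least $\delta$. By \eqref{eq:m1} and \eqref{eq:m3}, $\E K_\delta^q\le C\sum_j2^{j-jq(1/2-\alpha')}$. For large $q$ this is bounded uniformly in $\delta$.

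The function $\Xi_{s,t}=M_{s,t}-b_s\bar S_{s,t}-b'_s\bar S'_{s,t}$ vanishes on cells, and
\[
\Xi_{s,t}-\Xi_{s,u}-\Xi_{u,t}=(b_u-b_s-b'_sX_{s,u})\bar S_{u,t}+(b'_u-b'_s)\bar S'_{u,t}.
\]
Repeated bisection gives $|\Xi_{s,t}|\le KK_\delta(t-s)^{\alpha'+2\alpha}$ on the dyadic intervals above. It follows that $|M_{s,t}|\le KK_\delta(t-s)^{\alpha'}$ on them, and by linearity on shorter dyadic intervals. Chaining bounds the $\alpha'$-H\"older norm of $M$ by $KK_\delta$, so $M$ is tight.

For dyadic $t$, divide $[0,t]$ into dyadic intervals $[u,v]$ of a fixed small length $\Delta$. For $\delta\le\Delta$,
\[
\Big|M_t-\sum_{[u,v]}\big(b_u\bar S_{u,v}+b'_u\bar S'_{u,v}\big)\Big|\le KK_\delta\Delta^{\alpha'+2\alpha-1}.
\]
By Lemma \ref{lem:areaclt}, the sum converges stably to $\sigma_H\sum_{[u,v]}\int_u^v(b_u+b'_uX_{u,r})\,dW_r$, jointly for finitely many $t$. As $\Delta\to0$, the integrand converges uniformly to $b$. Conditioning on $X$ shows that the integral converges in probability to $\sigma_H\int_0^tb\,dW$. This identifies the limit. If $b_0\ne0$, the limit is almost surely not identically zero, which gives the last assertion.
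\end{proof}

\section{Conclusion}

For $p<3$, calibration recovers the driver exactly when piecewise linear interpolation does. For $p\ge3$ a further condition is needed. The condition $\epsilon(\D)\to0$ is sufficient, and fractional Brownian motion satisfies it down to $H>\frac14$; we do not claim that it is necessary. Systems with non-square $f$ and the signature-based algorithm of \cite{MPPZ} have not been considered here.

\end{document}
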